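\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fin}{\mathrm{fin}}

\title[Kolyvagin derivatives and higher Fitting ideals]
{A determinant formula for Kolyvagin derivatives and Ohshita's bound for higher Fitting ideals}
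\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ohshita bounded the higher Fitting ideals of the plus-part of the cyclotomic Iwasawa module by ideals built from Kolyvagin derivatives of cyclotomic units (\cite{Oh1}). We give a simpler proof of his theorem. Working in a single layer of the cyclotomic tower, we show that suitable Kolyvagin derivatives are $p$-adically close to explicit determinants. The bound then follows from Jacobi's identity for the minors of an inverse matrix.
\end{abstract}

\maketitle

\section{Introduction}

The main conjecture of Iwasawa theory computes one invariant of an Iwasawa module, its characteristic ideal. The higher Fitting ideals are finer, and recover the module up to pseudo-isomorphism. Kurihara \cite{Ku} computed them for minus-parts of class groups by means of Gauss sums. Ohshita \cite{Oh1} adapted Kurihara's method to cyclotomic units and obtained upper bounds for the plus-part. The purpose of this paper is to prove Ohshita's theorem by a shorter and more direct argument.

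Let $p$ be an odd prime. Put $F_m:=\Q(\mu_{p^{m+1}})^+$ for $m\ge0$, and
\begin{gather*}
F_\infty:=\bigcup_m F_m,\qquad \Gamma_m:=\Gal(F_\infty/F_m),\\
\Delta:=\Gal(F_0/\Q),\qquad \Lambda:=\Z_p[[\Gal(F_\infty/\Q)]].
\end{gather*}
Write $A_m$ for the $p$-part of the class group of $F_m$, and $X$ for the limit of the $A_m$ under norms. We denote the maximal finite submodule of $X$ by $X_\fin$ and the quotient $X/X_\fin$ by $X'$. Ohshita's \emph{$i$-th cyclotomic ideal} $\fC_i\subseteq\Lambda$ is made from the values of linear forms on Kolyvagin derivatives with at most $i$ auxiliary primes (see Definition \ref{def:C}).

\begin{thm}[\cite{Oh1} Theorem 1.1]\label{main}
For every non-trivial character $\chi\colon\Delta\to\Z_p^\times$, the following hold.
\begin{enumerate}
\item $\fC_{0,\chi}\subseteq\Fitt_{\Lambda_\chi,0}(X'_\chi)$.
\item $\ann_{\Lambda_\chi}(X_{\fin,\chi})\Fitt_{\Lambda_\chi,i}(X'_\chi)\subseteq\fC_{i,\chi}$ for all $i\ge0$.
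\end{enumerate}
\end{thm}

The difficulty lies in (2) for $i\ge1$, and our argument for it runs as follows. Let $M$ be a square presentation matrix of $X'_\chi$, let $\delta$ annihilate $X_{\fin,\chi}$, and let $c$ be the basic cyclotomic unit of $F_m$. The case $i=0$ provides a linear form $\psi$ with $\psi(c)=\delta\det M$. After inverting $p$, an element of $(F_m^\times\otimes\Z_p)_\chi$ is determined by its divisor and by its value under one linear form that is invertible on $c$. This lets us solve Kolyvagin's recursion for the divisors of the derivatives by a determinant (Proposition \ref{formula}). With a suitable choice of $i$ primes, the resulting derivative $\kappa$ satisfies
\[
\psi(\kappa)\equiv\delta\,\det M\cdot\det B\pmod{p^N},
\]
where $B$ differs by an integral matrix from any prescribed $i\times i$ submatrix of $M^{-1}$. By Jacobi's identity, $\det M\cdot\det B$ is, up to sign, the complementary minor of $M$ modulo the $(i-1)$-st Fitting ideal. Induction on $i$ finishes the proof.

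The proof in \cite{Oh1}, and its extension to real abelian fields in \cite{Oh2}, are based on Kurihara's corrected elements $x_{\nu,q}$. In \cite{Oh1} the auxiliary primes are chosen through ray class fields, together with auxiliary numbers having prescribed local symbols. A chain of non-zero minors is then cancelled, one at a time, in a limit over $m$. None of these steps is needed here. The results we quote are textbook ones which \cite{Oh1} also takes as input: the Iwasawa theory of $F_\infty$ including the main conjecture (Proposition \ref{iwasawa}), and the construction and factorization of Kolyvagin derivatives (\S\ref{derivatives}).

There is also an approach to higher Fitting ideals through the general theory of Kolyvagin and Stark systems. Burns, Sakamoto and Sano \cite{BSS} prove, over Gorenstein rings, inclusions in the direction opposite to (2), with equality for a basis of the module of Kolyvagin systems when the ring is principal. Angurel \cite{An} uses ultraproducts to obtain equality over the Iwasawa algebra up to finite index, and exact equality under a hypothesis which excludes finite submodules. We do not use this theory.

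\begin{rem}
Several ingredients are borrowed. The argument for $i=0$ is a condensed form of \cite{Oh1} \S6. The congruences imposed on the auxiliary primes are Kurihara's ``well-ordered'' condition. Lemma \ref{last} is the easiest case of a vanishing statement in \cite{Oh1} \S4.3, which goes back to \cite{Ku} and \cite{MR1} Theorem A.4. Lemma \ref{cheb} is the classical lemma of \cite{Ru} \S3 with one more congruence. Determinants like those of \S\ref{determinant} occur in Howard's construction of Kolyvagin systems (\cite{MR1} Appendix B), in the work of Mazur and Rubin on Darmon's conjecture \cite{MR2}, and in the regulator map of \cite{BSS}. In those works, the comparison with derivative classes rests on the theorem that Kolyvagin systems form a module of rank one. Our observation is that an approximate comparison has a direct proof of a few lines, and that together with Jacobi's identity it gives Theorem \ref{main}.
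\end{rem}

\subsection*{Notation}
The non-trivial character $\chi$ is fixed throughout. We view $\Delta$ as the prime-to-$p$ part of $\Gal(F_\infty/\Q)$. For a $\Z_p[\Delta]$-module $Y$, we denote by $Y_\chi$ the direct summand on which $\Delta$ acts through $\chi$, and by $y_\chi$ the component of $y\in Y$ in it. The letter $P$ always stands for a power of $p$, and $Y/P$ means $Y/PY$, also for multiplicative groups. Number fields are regarded as subfields of $\mathbb{C}$. The determinant of the empty matrix is $1$.

\section{Preliminaries}

This section introduces the modules we work with and lists the facts we take from Iwasawa theory.

\subsection{}
Fix $m\ge0$, and put
\[
F:=F_m,\qquad G:=\Gal(F/\Q),\qquad R:=\Z_p[G]_\chi,\qquad \cQ:=R[1/p].
\]
The ring $\cQ$ is a finite product of fields. Tensor the unit group of $F$, the group $F^\times$, the ideal group and the class group with $\Z_p$, and take $\chi$-parts. This gives an exact sequence of $R$-modules
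\[
0\longrightarrow E\longrightarrow V\xrightarrow{\ \dv\ }\cI\longrightarrow A\longrightarrow0,
\]
all of which we write additively. The module $E$ is free of finite rank over $\Z_p$, because $F$ is real and $p$ is odd. The modules $\cI$ and $V/E$ are submodules of a free $\Z_p$-module, so they are free over $\Z_p$. In particular $V\subseteq V[1/p]$. We extend $\dv$ and linear forms $V\to R$ to $V[1/p]$ without changing their names.

Let $Y$ be an $R$-module and let $C$ be $\Z_p$ or $\Z/P$. There is a bijection
\begin{equation}\label{dual}
\Hom_{\Z_p}(Y,C)\xrightarrow{\ \sim\ }\Hom_R(Y,R\otimes_{\Z_p}C),\qquad
f\longmapsto\Big(y\mapsto\sum_{g\in G}f(g^{-1}y)g\Big),
\end{equation}
natural in $Y$ and $C$. Its inverse takes the coefficient of $1\in G$.

\begin{lem}\label{forms}
In the following, all maps are $R$-linear.
\begin{enumerate}
\item A map from a submodule of $V/P$ to $R/P$ extends to $V/P$.
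\item A map $E\to R$ extends to $V$.
\item A map $V/E\to R/P$ lifts to a map $V/E\to R$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{dual}, we may replace $R$ by $\Z_p$. Then (1) holds because $\Z/P$ is self-injective, and (2) and (3) hold because $V/E$ is free.
\end{proof}

\subsection{}
Choose primitive $p^{m+1}$-th roots of unity $\rho_m$ with $\rho_{m+1}^p=\rho_m$, and a positive integer $e$ which generates $\Z_p^\times$ topologically. For a root of unity $\zeta\ne1$ of order prime to $2e$, consider the real unit
\[
\cyc(\zeta):=\frac{\zeta^{-e/2}-\zeta^{e/2}}{\zeta^{-1/2}-\zeta^{1/2}},
\]
where $\zeta^{1/2}$ is the square root of odd order. Put $c:=\cyc(\rho_m)_\chi\in E$. Let $E_\infty$ be the limit under norms of the modules $E$ as $m$ varies. The elements $c$ define an element $c_\infty\in E_\infty$, which generates the $\chi$-part of the limit of the cyclotomic units (\cite{CS} Lemma 4.3.4).

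\begin{prop}\label{iwasawa}
\leavevmode
\begin{enumerate}
\item The $\Lambda$-module $X$ is finitely generated and torsion, and $X_{\Gamma_m}\simeq A_m$.
\item The $\Lambda_\chi$-module $E_\infty$ is free of rank one, and the projection to $E$ gives an exact sequence
$0\to(E_\infty)_{\Gamma_m}\to E\to X_\chi^{\Gamma_m}\to0$.
\item The modules $E_\infty/\Lambda_\chi c_\infty$ and $X_\chi$ have the same characteristic ideal.
\end{enumerate}
\end{prop}

For (1), see \cite{Wa} Lemma 13.18 and Proposition 13.22. Assertion (2) is the $\chi$-part of \cite{CS} Theorems 4.7.1, 4.7.4 and 4.7.6. These are stated for the closure of the global units in the local principal units, whose $\chi$-part is $E$ by \cite{Wa} Corollary 5.32. Assertion (3) is the main conjecture, proved by Mazur and Wiles \cite{MW}; see also \cite{Ru} or \cite{CS} Chapter 6.

Since $X_{\Gamma_m}$ is finite, so is $X^{\Gamma_m}$. Hence $X_\chi^{\Gamma_m}\subseteq X_{\fin,\chi}$.

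\section{Fitting ideals}

We now fix a presentation of $X'_\chi$ and express its minors in terms of $A$. For a module presented by an $h\times h$ matrix, $\Fitt_i$ is the ideal generated by the minors of size $h-i$ if $0\le i\le h$, and is the unit ideal if $i\ge h$. These ideals increase with $i$ and commute with base change.

The torsion module $X'_\chi$ over $\Lambda_\chi\simeq\Z_p[[T]]$ has no non-zero finite submodule. By the Auslander--Buchsbaum formula, its projective dimension is at most one. Thus $X'_\chi\simeq\Lambda_\chi^h/M\Lambda_\chi^h$ for a square matrix $M$, and $\det M$ generates the characteristic ideal of $X'_\chi$, which is also that of $X_\chi$. Elements of $\Lambda_\chi$ and their images in $R$ will be denoted by the same letters. By Proposition \ref{iwasawa} (1),
\[
A':=R^h/MR^h
\]
is a quotient of the finite module $A$. So $M$ is invertible over $\cQ$.

By Proposition \ref{iwasawa} (2) and (3), we have $c_\infty=(\det M)u_\infty$ for a basis $u_\infty$ of $E_\infty$. Its image $u\in E$ satisfies
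\begin{equation}\label{u}
c=(\det M)u,\qquad Ru\simeq R,\qquad E/Ru\hookrightarrow X_{\fin,\chi}.
\end{equation}
In particular,
\begin{equation}\label{rankone}
E[1/p]=\cQ c.
\end{equation}

\begin{lem}\label{jacobi}
Let $1\le i\le h$, and let $d\in R$ be a minor of $M$ of size $h-i$. There exist $a_1,\dots,a_i\in A$ and $f_1,\dots,f_i\in\Hom_R(A,\cQ/R)$ such that every matrix $B$ over $\cQ$ lifting $\big(f_j(a_k)\big)_{j,k}$ satisfies
\[
\det M\cdot\det B\in\pm d+\Fitt_{R,i-1}(A').
\]
\end{lem}

\begin{proof}
Jacobi's identity says that $\det M$ times the minor of $M^{-1}$ with row set $S$ and column set $S'$ equals, up to sign, the minor of $M$ obtained by deleting the columns in $S$ and the rows in $S'$.

Suppose that $d$ is obtained by deleting columns $r_1,\dots,r_i$ and rows $s_1,\dots,s_i$. Let $a_k\in A$ lift the class in $A'$ of the $s_k$-th standard basis vector, and let $f_j$ be the $r_j$-th coordinate of
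\[
A\longrightarrow R^h/MR^h\xrightarrow{\ M^{-1}\ }(\cQ/R)^h.
\]
Then $B$ differs from $B_0:=\big((M^{-1})_{r_js_k}\big)_{j,k}$ by a matrix over $R$. So $\det B-\det B_0$ is an $R$-linear combination of minors of $M^{-1}$ of sizes $0,\dots,i-1$. Multiply by $\det M$ and apply Jacobi's identity to these minors and to $\det B_0$.
\end{proof}

\section{Kolyvagin derivatives of cyclotomic units}

After recalling the derivatives in \S\ref{derivatives}, we prove a local vanishing statement in \S\ref{vanishing} and the determinant formula in \S\ref{determinant}. In this section and the next, we assume $P\ge p^{m+1}$.

\subsection{}\label{derivatives}
Let $\cN(P)$ be the set of square-free products of primes $\ell\nmid e$ with $\ell\equiv1\pmod P$, including the empty product $1$. Such primes split completely in $F$. For $n\in\cN(P)$, put $F(n):=\Q(\mu_{p^{m+1}n})^+$. We identify
\[
\Gal(F(n)/F)=\Gal\big(\Q(\mu_{p^{m+1}n})/\Q(\mu_{p^{m+1}})\big)=\prod_{\ell\mid n}\F_\ell^\times .
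\]
Choose a generator $\sigma_\ell$ of each $\F_\ell^\times$, and form the group ring elements
\[
D_\ell:=\sum_{k=1}^{\ell-2}k\sigma_\ell^k,\qquad D_n:=\prod_{\ell\mid n}D_\ell.
\]
If $\xi$ is a root of unity of exact order $n$, the class of $\cyc(\rho_m\xi)^{D_n}$ in $F(n)^\times/P$ comes from a unique element $\kappa_P(\xi)\in F^\times/P$, the \emph{Kolyvagin derivative} (\cite{CS} \S5.4). We fix a root of unity $\xi_\ell$ of order $\ell$ for each $\ell$, and put $\xi_n:=\prod_{\ell\mid n}\xi_\ell$.

For a prime $\ell\in\cN(P)$, let $\log_\ell\colon\Q_\ell^\times\to\Z/P$ be the homomorphism which kills $\ell$ and sends a unit with residue $\sigma_\ell^k$ to $k$. For a prime $\lambda$ of $F$ above $\ell$, let $\log_\lambda$ be its composite with $F^\times\to F_\lambda^\times=\Q_\ell^\times$. The following is Kolyvagin's factorization theorem.

\begin{prop}[\cite{CS} Theorem 5.4.9; see also \cite{Ru} \S2]\label{factor}
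Let $n\in\cN(P)$, and let $\lambda$ be a prime of $F$ above a prime number $\ell$. In $\Z/P$, we have
\[
\ord_\lambda\kappa_P(\xi_n)=
\begin{cases}
-\log_\lambda\kappa_P(\xi_{n/\ell})&\text{if }\ell\mid n,\\
0&\text{if }\ell\nmid n.
\end{cases}
\]
\end{prop}

By \eqref{dual}, the map $\log_\lambda$ corresponds to the $R$-linear map
\[
\bar\phi_\lambda\colon V\longrightarrow R/P,\qquad
x\longmapsto\sum_{g\in G}\log_{g\lambda}(x)\,g.
\]

\subsection{}\label{vanishing}
We need just one further local property of the derivatives.

\begin{lem}\label{last}
Let $n\ell\in\cN(P)$, where $\ell$ is a prime with $\ell\equiv1\pmod{Pn}$. Then $\log_\lambda\kappa_P(\xi_{n\ell})=0$ for every prime $\lambda$ of $F$ above $\ell$.
\end{lem}

\begin{proof}
The completion of $\Q(\mu_{p^{m+1}n\ell})$ at a prime above $\lambda$ is $\Q_\ell(\mu_\ell)$. This field has residue field $\F_\ell$ and a uniformizer $\varpi$ with $\varpi^{\ell-1}=-\ell$. Since $P$ is odd, $\log_\ell(-1)=0$. So $\log_\ell$ extends to $\Q_\ell(\mu_\ell)^\times$ if we send $\varpi$ to $0$ and use the same rule as before on units.

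Put $\eta:=\cyc(\rho_m\xi_{n\ell})^{D_n}$. As $\sigma_\ell$ belongs to the inertia group, all the units $\eta^{\sigma_\ell^k}$ have the same residue. Therefore
\[
\log_\lambda\kappa_P(\xi_{n\ell})=\log_\ell\big(\eta^{D_\ell}\big)=\frac{(\ell-1)(\ell-2)}{2}\,\log_\ell\eta=0.\qedhere
\]
\end{proof}

\subsection{}\label{determinant}
Let $\ell_1,\dots,\ell_i\in\cN(P)$ be primes with
\begin{equation}\label{ordered}
\ell_j\equiv1\pmod{P\ell_1\cdots\ell_{j-1}}\qquad(1\le j\le i).
\end{equation}
For each $j$, let $\lambda_j$ be a prime of $F$ above $\ell_j$; we also write $\lambda_j$ for its $\chi$-component in $\cI$. Let $\phi_j\colon V\to R$ be an $R$-linear lift of $\bar\phi_{\lambda_j}$. Suppose that $t$ is a power of $p$ such that
\begin{equation}\label{t}
tA=0\qquad\text{and}\qquad t\in\phi_j(c)R\quad(1\le j\le i).
\end{equation}
Since $tA=0$, we can choose $\pi_j\in t^{-1}V$ with $\dv\pi_j=\lambda_j$.

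For $J\subseteq\{1,\dots,i\}$, let $\kappa_J\in V$ represent $\kappa_P\big(\prod_{j\in J}\xi_{\ell_j}\big)_\chi$, with $\kappa_\emptyset=c$. Define
\[
z_J:=\det\begin{pmatrix}
c&(\pi_k)_{k\in J}\\[2pt]
(\phi_j(c))_{j\in J}&(\phi_j(\pi_k))_{j,k\in J}
\end{pmatrix}\in V[1/p]
\]
by expansion along the top row. The entries of the other rows lie in $\cQ$.

\begin{prop}\label{formula}
For every $J$, we have $\kappa_J-z_J\in Pt^{-2|J|}V$.
\end{prop}

\begin{proof}
We use induction on $|J|$, starting from $\kappa_\emptyset=c=z_\emptyset$. Let $J\ne\emptyset$ and $j:=\max J$. Proposition \ref{factor} and Lemma \ref{last} give
\[
\dv\kappa_J\equiv-\sum_{k\in J}\phi_k(\kappa_{J\setminus\{k\}})\lambda_k\pmod{P\cI},
\qquad\phi_j(\kappa_J)\in PR.
\]
The determinants satisfy the same relations exactly:
\[
\dv z_J=-\sum_{k\in J}\phi_k(z_{J\setminus\{k\}})\lambda_k,\qquad\phi_j(z_J)=0.
\]
Indeed, $z_J$ does not depend on the ordering of $J$, and if $k$ is listed first, the cofactor of $\pi_k$ is visibly $-\phi_k(z_{J\setminus\{k\}})$. Also, $\phi_j(z_J)$ is a determinant with two equal rows.

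Put $x:=P^{-1}t^{2|J|-2}(\kappa_J-z_J)$. Subtracting the two sets of relations and using the induction hypothesis, we find
\[
\dv x\in\cI,\qquad\phi_j(x)\in R.
\]
As $tA=0$, there is $y\in V$ with $\dv y=t\dv x$. By \eqref{rankone}, $tx-y=bc$ for some $b\in\cQ$. Applying $\phi_j$ gives $b\phi_j(c)\in R$, so $tb\in R$ by \eqref{t}. Hence $t^2x=ty+tbc\in V$, as required.
\end{proof}

\section{A consequence of the Chebotarev density theorem}

The auxiliary primes will be supplied by the following lemma.

\begin{lem}\label{cheb}
Let $n\in\cN(P)$ and $a\in A$. Let $W$ be a finite $R$-submodule of $V/P$, and $f\colon W\to R/P$ an $R$-linear map. There exist a prime $\ell\nmid e$ with $\ell\equiv1\pmod{Pn}$, a prime $\lambda$ of $F$ above $\ell$, and a choice of $\sigma_\ell$, such that the class of $\lambda$ in $A$ is $a$ and $\bar\phi_\lambda=f$ on $W$.
\end{lem}

\begin{proof}
Put $K:=\Q(\mu_{Pn})$ and $L:=K(W^{1/P})$, viewing $W$ inside $F^\times/P$. Let $H/F$ be the unramified abelian extension with $\Gal(H/F)=A$.

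The group $\Delta$ acts on $\Gal(H\cap K/F)$ both trivially and through $\chi\ne1$. So $H\cap K=F$ and $\Gal(HK/K)=A$.

If $x\in F^\times$ is a $P$-th power in $K$, its unique real $P$-th root lies in the totally real field $K^+$. This root is then fixed by $\Gal(K^+/F)$, so it lies in $F$. Hence $W$ injects into $K^\times/P$, and Kummer theory gives $\Gal(L/K)=\Hom(W,\mu_P)$.

Complex conjugation acts as $+1$ on $\Gal(HK/K)$ and as $-1$ on $\Gal(L/K)$. As $p$ is odd, $HK\cap L=K$, and therefore
\[
\Gal(HL/K)=A\times\Hom(W,\mu_P).
\]

Let $\zeta$ generate $\mu_P$, and let $f'\colon W\to\Z/P$ correspond to $f$ under \eqref{dual}. By the Chebotarev density theorem, infinitely many primes $\mathfrak L$ of $K$ of degree one have arithmetic Frobenius $(a,\ w\mapsto\zeta^{f'(w)})$. Take one whose residue characteristic $\ell$ is prime to $epn$ and to a fixed set of representatives of $W$ in $F^\times$. Then $\ell\equiv1\pmod{Pn}$, the prime $\lambda$ of $F$ below $\mathfrak L$ has class $a$, and
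\[
w^{(\ell-1)/P}\equiv\zeta^{f'(w)}\pmod{\mathfrak L}
\]
for each representative $w$. Choose the generator $\sigma_\ell$ of $\F_\ell^\times$ so that $\sigma_\ell^{(\ell-1)/P}\equiv\zeta\pmod{\mathfrak L}$. Then $\log_\lambda=f'$ on $W$, and so $\bar\phi_\lambda=f$ on $W$.
\end{proof}

\section{Ohshita's cyclotomic ideals}

We recall the definition of $\fC_i$ and treat the case $i=0$.

\begin{dfn}[\cite{Oh1} \S6]\label{def:C}
Let $N\ge m+1$. For $n\in\cN(p^N)$, let $W^n$ be the $(\Z/p^N)[G]$-submodule of $F^\times/p^N$ spanned by the $\kappa_{p^N}(\xi)$ with $\xi\in\mu_n$. Let $\fC_{i,m,N}$ be the sum of the images of all $G$-homomorphisms $W^n\to(\Z/p^N)[G]$, for all $n\in\cN(p^N)$ with at most $i$ prime factors. The \emph{$i$-th cyclotomic ideal} is $\fC_i:=\varprojlim\fC_{i,m,N}$. That is, it consists of the elements of $\Lambda$ whose image lies in $\fC_{i,m,N}$ for all $m\ge0$ and $N\ge m+1$.
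\end{dfn}

Replacing $\sigma_\ell$ by another generator $\sigma_\ell^k$ multiplies $D_\ell$ by $k^{-1}$ modulo $\ell-1$. So $W^n$ and $\fC_{i,m,N}$ do not depend on the generators, and we are free to choose them as in Lemma \ref{cheb}.

Fix $N\ge m+1$, and let $\fc_i\subseteq R$ be the inverse image of $(\fC_{i,m,N})_\chi\subseteq R/p^N$. These ideals increase with $i$ and contain $p^N$. Suppose that $P\ge p^N$ and that $n\in\cN(P)$ has at most $i$ prime factors. By uniqueness, $\kappa_P(\xi_n)$ reduces to $\kappa_{p^N}(\xi_n)$. Thus any representative $\kappa\in V$ of $\kappa_P(\xi_n)_\chi$ satisfies
\begin{equation}\label{value}
\psi(\kappa)\in\fc_i\qquad\text{for all }\psi\in\Hom_R(V,R).
\end{equation}

\begin{prop}\label{zero}
\leavevmode
\begin{enumerate}
\item $\fc_0\subseteq(\det M)R+p^NR$.
\item For each $\delta\in\ann_{\Lambda_\chi}(X_{\fin,\chi})$, there is $\psi\in\Hom_R(V,R)$ with $\psi(c)=\delta\det M$. In particular, $\delta\det M\in\fc_0$.
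\end{enumerate}
\end{prop}

\begin{proof}
The module $W^1_\chi$ is generated by the class of $c$. A linear map $f\colon W^1_\chi\to R/p^N$ extends to $V/p^N$ by Lemma \ref{forms} (1), and then $f(c)=(\det M)f(u)$. This proves (1).

By \eqref{u}, the rule $\delta x=\psi(x)u$ defines a linear map $\psi\colon E\to R$ with $\psi(c)=\delta\det M$. Extend it to $V$ by Lemma \ref{forms} (2), and apply \eqref{value} with $n=1$. This proves (2).
\end{proof}

\section{Proof of the main theorem}

We first combine the determinant formula with Lemma \ref{cheb}, and then deduce Theorem \ref{main}.

\subsection{}
The integers $m$ and $N\ge m+1$ remain fixed.

\begin{prop}\label{key}
Let $\psi\in\Hom_R(V,R)$ satisfy $\psi(c)\in\cQ^\times$, and let $i\ge1$. For any $a_1,\dots,a_i\in A$ and $f_1,\dots,f_i\in\Hom_R(A,\cQ/R)$, there is a matrix $B$ over $\cQ$ lifting $\big(f_j(a_k)\big)_{j,k}$ such that
\[
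\psi(c)\det B\in\fc_i.
\]
\end{prop}

\begin{proof}
Take a power $t$ of $p$ with $tA=0$ and $t\in\psi(c)R$, and put $P:=p^Nt^{2i}$. Each $f_j$ takes values in $P^{-1}R/R$. Let $\tilde f_j\colon A\to R/P$ be its composite with the isomorphism $P^{-1}R/R\to R/P$ given by multiplication by $P$. Consider
\[
W:=\{x\in V\mid\dv x\in P\cI\}/PV
\]
and the map $\cl\colon W\to A$ sending $x$ to the class of $P^{-1}\dv x$. The kernel of $\cl$ is the image of $E$, so $W$ is finite.

Applying Lemma \ref{cheb} successively for $j=1,\dots,i$, we obtain primes $\ell_j$ satisfying \eqref{ordered}, generators $\sigma_{\ell_j}$, and primes $\lambda_j\mid\ell_j$ of class $a_j$, such that
\begin{equation}\label{choice}
\bar\phi_{\lambda_j}-(\psi\bmod P)=\tilde f_j\circ\cl\qquad\text{on }W.
\end{equation}
The left side is defined on all of $V$, and it kills $E$. By Lemma \ref{forms} (3), it lifts to a linear map $\beta_j\colon V\to R$ which kills $E$. Then $\phi_j:=\psi+\beta_j$ lifts $\bar\phi_{\lambda_j}$ and satisfies $\phi_j(c)=\psi(c)$. So \eqref{t} holds, and we may use the notation of \S\ref{determinant}.

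Put $B:=\big(\beta_j(\pi_k)\big)_{j,k}$. The element $P\pi_k\in V$ defines an element of $W$ with $\cl(P\pi_k)=a_k$. Evaluating \eqref{choice} on it and dividing by $P$, we see that $\beta_j(\pi_k)$ lifts $f_j(a_k)$.

Finally, let $J:=\{1,\dots,i\}$. Subtracting the top row from all the others, we get
\[
\psi(z_J)=\det\begin{pmatrix}\psi(c)&(\psi(\pi_k))_k\\[2pt](\phi_j(c))_j&(\phi_j(\pi_k))_{j,k}\end{pmatrix}
=\det\begin{pmatrix}\psi(c)&*\\0&B\end{pmatrix}=\psi(c)\det B.
\]
By Proposition \ref{formula}, $\psi(z_J)\in\psi(\kappa_J)+p^NR$. This set is contained in $\fc_i$ by \eqref{value}.
\end{proof}

\subsection{}
It remains to assemble the pieces.

\begin{proof}[Proof of Theorem \ref{main}]
The ideal $\Fitt_{\Lambda_\chi,0}(X'_\chi)=(\det M)\Lambda_\chi$ is closed. So (1) follows from Proposition \ref{zero} (1), applied for all $m$ and $N$.

For (2), let $\delta\in\ann_{\Lambda_\chi}(X_{\fin,\chi})$. By Definition \ref{def:C}, we have to show, for each fixed $m$ and $N\ge m+1$, that
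\begin{equation}\label{goal}
\delta\Fitt_{R,i}(A')\subseteq\fc_i\qquad(i\ge0).
\end{equation}
For all large $k$, the element $\delta+p^k$ annihilates $X_{\fin,\chi}$, is congruent to $\delta$ modulo $p^N$, and is invertible in $\cQ$. We may therefore assume that $\delta$ is invertible in $\cQ$. Proposition \ref{zero} (2) gives \eqref{goal} for $i=0$, and also a form $\psi$ with $\psi(c)=\delta\det M\in\cQ^\times$.

Let $1\le i\le h$, and assume \eqref{goal} for $i-1$. Given a minor $d$ of $M$ of size $h-i$, choose $a_k$ and $f_j$ by Lemma \ref{jacobi}, and then $B$ by Proposition \ref{key}. The element $\delta\det M\cdot\det B$ lies in $\fc_i$, and it is congruent to $\pm\delta d$ modulo
\[
\delta\Fitt_{R,i-1}(A')\subseteq\fc_{i-1}\subseteq\fc_i.
\]
Hence $\delta d\in\fc_i$. This proves \eqref{goal} for $i\le h$. For $i>h$, it follows from $\delta\in\fc_h\subseteq\fc_i$.
\end{proof}

\begin{thebibliography}{MR2}

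\bibitem[An]{An}
A.~Angurel, \emph{Ultra Kolyvagin systems and higher Fitting ideals of Iwasawa Selmer groups}, arXiv:2605.26917.

\bibitem[BSS]{BSS}
D.~Burns, R.~Sakamoto and T.~Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems, II}, arXiv:1805.08448.

\bibitem[CS]{CS}
J.~Coates and R.~Sujatha, \emph{Cyclotomic fields and zeta values}, Springer Monographs in Mathematics, Springer, 2006.

\bibitem[Ku]{Ku}
M.~Kurihara, \emph{Refined Iwasawa theory and Kolyvagin systems of Gauss sum type}, Proc. London Math. Soc. (3) \textbf{104} (2012), 728--769.

\bibitem[MR1]{MR1}
B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~799.

\bibitem[MR2]{MR2}
B.~Mazur and K.~Rubin, \emph{Refined class number formulas and Kolyvagin systems}, Compos. Math. \textbf{147} (2011), 56--74.

\bibitem[MW]{MW}
B.~Mazur and A.~Wiles, \emph{Class fields of abelian extensions of $\Q$}, Invent. Math. \textbf{76} (1984), 179--330.

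\bibitem[Oh1]{Oh1}
T.~Ohshita, \emph{The Euler system of cyclotomic units and higher Fitting ideals}, arXiv:0912.4854.

\bibitem[Oh2]{Oh2}
T.~Ohshita, \emph{On the higher Fitting ideals of Iwasawa modules of ideal class groups over real abelian fields}, J. Number Theory \textbf{135} (2014); arXiv:1103.3384.

\bibitem[Ru]{Ru}
K.~Rubin, \emph{The main conjecture}, appendix to S.~Lang, \emph{Cyclotomic fields I and II}, Graduate Texts in Mathematics 121, Springer, 1990.

\bibitem[Wa]{Wa}
L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}

\end{document}
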